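\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\title{Fictitious Play in $3\times 3$ Games:\\
the Shapley and anti-Shapley orbits from a single cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparrow, van Strien and Harris placed Shapley's example of cyclic fictitious
play in a one-parameter family of games. They showed that Shapley's periodic
orbit is attracting until it shrinks to the equilibrium at the golden mean.
An orbit which turns the other way then appears, first as a saddle and,
beyond a parameter $\tau\approx 0.915$, as an attractor. Their proof treats
the two orbits separately and locates $\tau$ by computer. In this paper we
give a short proof which can be checked by hand. Both orbits are governed by
one $3\times 3$ matrix, and their existence, uniqueness and stability are read
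off from its characteristic polynomial. We also obtain $\tau$ in closed form.
\end{abstract}

\section{Introduction}

Two players meet again and again in the same finite game, and each keeps a
record of how often her opponent has used each strategy. If both always answer
this record with a best response, then the pair of records becomes a dynamical
system. This system, fictitious play, goes back to \citet{Brown}, and
\citet{Robinson} proved that it converges in zero-sum games.

In other games it need not converge, and one line of work studies this through
examples. \citet{Shapley} gave a $3\times3$ game in which play cycles through
six pairs of strategies, in runs which grow geometrically. Limit cycles in this
and other games were studied by \citet{Jordan} and \citet{GH}. The example
which concerns us is the family
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}1&0&\beta\\ \beta&1&0\\ 0&\beta&1\end{pmatrix},\qquad
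B=\begin{pmatrix}-\beta&1&0\\ 0&-\beta&1\\ 1&0&-\beta\end{pmatrix},\qquad
\beta\in(-1,1),
\end{equation}
of \citet{SSH}, which reduces to Shapley's game at $\beta=0$.

A second line of work treats cyclic play in general games. \citet{Rosenmuller}
and \citet{KS} showed that, along a prescribed cycle, one round of play
determines the next through a linear map, and they analysed its eigenvalues.
\citet{BP} write this map as a product of simple matrices acting on cumulative
payoffs, and obtain a spectral test for the stability of a given cycle in a
given game.\footnote{They also prove that a cycle is stable if no player can
improve by leaving it. In the family (\ref{eq:AB}) this applies to Shapley's
cycle when $\beta<0$, but to neither of the two cycles below when $\beta>0$.}
Our method is closest to these papers, and the idea of making the dynamics
linear belongs to them.

The purpose of this paper is to give a short proof of the main theorem of
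\citet{SSH}. It concerns two ways of repeating six steps, the \emph{Shapley}
(clockwise) pattern and the \emph{anti-Shapley} (anticlockwise) pattern:
\[
\begin{array}{l|cccccc|cccccc}
 &\multicolumn{6}{c|}{\mbox{Shapley}}&\multicolumn{6}{c}{\mbox{anti-Shapley}}\\
\hline
\mbox{strategy of }A&1&2&2&3&3&1&1&3&3&2&2&1\\
\mbox{strategy of }B&2&2&3&3&1&1&2&2&1&1&3&3
\end{array}
\]
There are two critical parameters,
\begin{equation}\label{eq:sigmatau}
\sigma=\frac{\sqrt5-1}{2}\approx0.61803,\qquad
\tau=\frac{\sqrt7-3+\sqrt{32-6\sqrt7}}{4}\approx0.91535,
\end{equation}
and the theorem says that
\begin{itemize}
\item for $\beta\in(-1,\sigma)$ an attracting periodic orbit follows the
Shapley pattern;
\item for $\beta\in(\sigma,\tau)$ this orbit has disappeared, and a periodic
orbit of saddle-type follows the anti-Shapley pattern;
\item for $\beta\in(\tau,1)$ the anti-Shapley orbit is attracting.
\end{itemize}

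The original proof solves a system of nonlinear equations for each pattern,
and follows the solutions in $\beta$ to see when the required inequalities
break down. The eigenvalues of the anti-Shapley orbit are then found by computer
algebra and evaluated numerically. The corresponding computation for the
Shapley orbit with $\beta>0$ is omitted.

What we add is a choice of coordinates in which all the steps of both patterns
are given by one formula, depending on two constants (Lemma~\ref{lem:leg}).
The theorem then comes down to the signs of one cubic at $1$ and $-1$, and to
one relation between its coefficients. The same argument gives the formula for
$\tau$ in (\ref{eq:sigmatau}), which we have not seen elsewhere. It also
excludes periodic orbits without cyclic symmetry, and yields global attraction
for $\beta\le0$. We do not discuss the third periodic orbit of \citet{SSH},
along which both players are indifferent, or the chaotic behaviour studied by
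\citet{SS}. No result from the papers above is used in the proofs.

\section{Continuous Time Fictitious Play: the Cyclic Case}

The mixed strategies of the players are a row vector $p^A$ and a column vector
$p^B$, and $\Sigma$ denotes the set of pairs of probability vectors. The
utilities are $Ap^B$ and $p^AB$. We write $BR_A(p^B)$ and $BR_B(p^A)$ for the
sets of probability vectors supported on the largest components of these
utilities. The dynamics is
\begin{equation}\label{eq:BR}
\frac{dp^A}{dr}\in BR_A(p^B)-p^A,\qquad \frac{dp^B}{dr}\in BR_B(p^A)-p^B .
\end{equation}
Let $S_{ij}$ be the region where $i$ is the only best response of $A$ and $j$
is the only best response of $B$. Let $Z$ be the set where at least one player
has several best responses, and $Z^*$ the set where both do. At the equilibrium
$E$ both players use $(\frac13,\frac13,\frac13)$. Strategies are numbered modulo
$3$, so that (\ref{eq:AB}) reads
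\begin{equation}\label{eq:pay}
\begin{array}{l}
\mbox{against $j$, the strategies $j-1,\ j,\ j+1$ of $A$ earn }\ 0,\ 1,\ \beta;\\
\mbox{against $i$, the strategies $i-1,\ i,\ i+1$ of $B$ earn }\ 0,\ -\beta,\ 1.
\end{array}
\end{equation}

We allow $p^A$ and $p^B$ to be any vectors whose components sum to $1$, and
check afterwards that our orbits lie in $\Sigma$. The determinants
$\det A=1+\beta^3$ and $\det B=1-\beta^3$ are non-zero, and the components of
the two utilities sum to $1+\beta$ and $1-\beta$. Hence the differences between
these components, two for each player, are affine coordinates for $(p^A,p^B)$.

From now on we measure time by $t=e^{r-r_0}$, where $r_0$ is any convenient
instant, and use the cumulative payoffs
\[
u^A=t\,Ap^B,\qquad u^B=t\,p^AB .
\]
By (\ref{eq:BR}), $d(tp^A)/dt\in BR_A(p^B)$ and $d(tp^B)/dt\in BR_B(p^A)$. So
while a player's opponent uses a pure strategy, the components of her cumulative
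payoff grow at the constant rates (\ref{eq:pay}).

\subsection{The dynamics along one leg}\label{ss:leg}

A solution \emph{follows} a pattern if it runs through the six corresponding
regions $S_{ij}$ in cyclic order, and lies in $Z$ only at the instants between
them. Each passage through a region is a \emph{leg}. In $S_{12}$ the difference
$u^A_1-u^A_3$ is positive and has slope $-\beta$. Thus for $\beta\le0$ no
solution passes from $S_{12}$ to $S_{32}$, and the anti-Shapley pattern is
impossible.\footnote{This is an instance of the improvement principle of
\citet{MS}, as is the first step in the proof of Theorem~\ref{thm:global}.}
For that pattern we therefore assume $\beta>0$.

In both patterns the players switch alternately, from an \emph{old} strategy $k$
to a \emph{new} strategy $k+\epsilon$. Here $\epsilon=1$ for the Shapley pattern
and $\epsilon=-1$ for the anti-Shapley pattern. Call $k-\epsilon$ the
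\emph{third} strategy. The following table lists what these strategies earn
against the strategy of the opponent at the moment of the switch, together with
\[
g=\mbox{new}-\mbox{old}>0,\qquad \kappa=(\mbox{new}-\mbox{third})/g .
\]
We write $a$ and $b$ for the values of $\kappa$ of players $A$ and $B$.
\[
\begin{array}{lc|ccc|c|l}
\mbox{pattern}&\mbox{player}&\mbox{old}&\mbox{new}&\mbox{third}&g&\quad\kappa\\
\hline
\mbox{Shapley}&A&0&1&\beta&1&a=1-\beta\\
 &B&-\beta&1&0&1+\beta&b=1/(1+\beta)\\
\hline
\mbox{anti-Shapley}&A&0&\beta&1&\beta&a=1-1/\beta\\
 &B&0&1&-\beta&1&b=1+\beta
\end{array}
\]
For a player who is using $k$, define the \emph{forward lead} and the
\emph{backward lead} to be
\[
(u_k-u_{k+\epsilon})/g\qquad\mbox{and}\qquad(u_k-u_{k-\epsilon})/g ,
\]
where $u$ and $g$ are her own. Both are positive exactly when $k$ is her only
best response.

Along a leg, call the player who is due to switch next the \emph{mover}, and the
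other player the \emph{waiter}. Let their constants be $\kappa$ and $\kappa'$.
The mover is using her old strategy, so her forward and backward leads have
slopes $-1$ and $\kappa-1$. The waiter is using her new strategy, and still
faces the strategy against which she switched. So her forward and backward leads
have slopes $\kappa'$ and $1$.

At the start of the leg the waiter has just switched, so her backward lead is
zero. The other three leads form the \emph{state} $w=(x,y,z)$: here $x$ and $y$
are the forward and backward leads of the mover, and $z$ is the forward lead of
the waiter. A vector is called \emph{positive} if all its components are.

\begin{lemma}[Passage through one leg]\label{lem:leg}
Put
\[
L_{\kappa,\kappa'}(x,y,z)=\bigl(z+\kappa'x,\ \ x,\ \ y+(\kappa-1)x\bigr).
\]
\begin{enumerate}
\item If a solution follows the pattern and a leg starts in the state
$w=(x,y,z)$, then this leg lasts $x>0$ units of time, and the next leg starts in
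the state $L_{\kappa,\kappa'}w$.
\item Conversely, if $w$ and $L_{\kappa,\kappa'}w$ are positive, then the
solution starting in the state $w$ is unique for $x$ units of time, and runs
through this leg.
\end{enumerate}
\end{lemma}

\begin{proof}
After $\theta$ units of time on the leg, the forward and backward leads are
\begin{equation}\label{eq:leads}
\mbox{mover: }\ x-\theta,\ \ y+(\kappa-1)\theta;\qquad\quad
\mbox{waiter: }\ z+\kappa'\theta,\ \ \theta .
\end{equation}
The mover switches when her forward lead vanishes, that is, at $\theta=x$. At
that moment $u_k=u_{k+\epsilon}$, and $k+2\epsilon\equiv k-\epsilon$, so her
backward lead becomes her new forward lead. The players exchange roles, and the
first statement follows.

If $w$ and $L_{\kappa,\kappa'}w$ are positive, then the four affine functions
(\ref{eq:leads}) are positive for $0<\theta<x$, so they describe a solution which
runs through the leg. It is the only one. Indeed, at first the mover has a unique
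best response, and this makes the backward lead of the waiter positive at once,
whatever the waiter does. After that both best responses are unique until
$\theta=x$.
\end{proof}

\subsection{The return map}

Start with the leg in $S_{12}$, on which $A$ is the mover. Two legs act on the
state by
\begin{equation}\label{eq:M}
M=L_{b,a}L_{a,b}=
\begin{pmatrix}ab+a-1&1&a\\ b&0&1\\ b^2-b+1&0&b-1\end{pmatrix},
\end{equation}
and together they take the time $\ell(w)=x+(z+bx)$.

Choose $t=1$ at the start. Then $w$ is a system of affine coordinates on the
hyperplane where strategies $2$ and $2-\epsilon$ give $B$ the same utility. To
recover the position from the leads at a later time we divide by $t$. So, as long
as the pattern is followed, two legs and $2k$ legs act on the position by
\begin{equation}\label{eq:F}
F(w)=\frac{Mw}{1+\ell(w)},\qquad
F^k(w)=\frac{M^kw}{1+\ell(w)+\dots+\ell(M^{k-1}w)} .
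\end{equation}
After six legs the strategies have their original labels, so the return map to
the hyperplane is $F^3$. A periodic orbit is attracting (asymptotically stable)
if the eigenvalues of the derivative of its return map lie inside the unit
circle. It is of saddle-type if some lie inside and the others outside.

\section{Existence and stability of the two periodic orbits}

\subsection{The Shapley and anti-Shapley orbits}

The following theorem contains Theorems 3.1 and 3.3 of \citet{SSH}, in the
numbering of the arXiv version.

\begin{theo}[Existence, uniqueness and stability]\label{thm:main}
Let $\sigma$ and $\tau$ be as in (\ref{eq:sigmatau}).
\begin{enumerate}
\item For $\beta\in(-1,\sigma)$ exactly one periodic orbit in $\Sigma$ follows
the Shapley pattern. It has six legs and is attracting. It depends continuously
on $\beta$, so it is a deformation of Shapley's orbit at $\beta=0$, and it
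shrinks to $E$ as $\beta\uparrow\sigma$. For $\beta\in[\sigma,1)$ no periodic
orbit follows this pattern.
\item For $\beta\in(\sigma,1)$ a periodic orbit in $\Sigma$ with six legs follows
the anti-Shapley pattern. It depends continuously on $\beta$ and shrinks to $E$
as $\beta\downarrow\sigma$. It is of saddle-type for $\beta\in(\sigma,\tau)$ and
attracting for $\beta\in(\tau,1)$. It is the only periodic orbit following this
pattern, except at $\beta=\tau$, where it belongs to a continuum of them. For
$\beta\in(-1,\sigma]$ no periodic orbit follows this pattern.
\end{enumerate}
\end{theo}

The proof is in the Appendix. We show there that $M$ has just one positive
eigenvalue $\lambda$, and that the orbit exists precisely when $\lambda>1$. It
then passes through a positive eigenvector $w^*$ with $\ell(w^*)=\lambda-1$. Its
stability is decided by comparing $\lambda$ with the other eigenvalues
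$\mu_1,\mu_2$ of $M$. For the Shapley orbit we find $|\mu_1|,|\mu_2|<1$.

\subsection{Global attraction for $\beta\le0$}

\begin{theo}[Global attraction of the Shapley orbit]\label{thm:global}
Let $\beta\in(-1,0]$. Every solution either tends to the Shapley orbit, or stays
in $Z$ from some time on. In the second case it meets $Z^*$ at arbitrarily late
times.
\end{theo}

In particular, the Shapley orbit is the only closed orbit not contained in $Z$,
and it attracts every solution which avoids $Z^*$ or only crosses it
transversally. This recovers Theorem 3.2 of \citet{SSH}.

\begin{proof}
The three regions outside the Shapley pattern are the $S_{i,i-1}$. By
(\ref{eq:pay}), in such a region each player uses a strategy which earns least
against that of her opponent. So no lead increases there, and some lead decreases
at a constant rate. Hence solutions leave these regions in finite time and cannot
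enter them from $Z$. A solution which does not end up in $Z$ therefore visits one
of the other six regions.

Now $a,b\ge1$. So in these six regions only the forward lead of the mover
decreases, and the next leg starts in a positive state. The maps $L_{a,b}$ and
$L_{b,a}$ preserve positivity, so by Lemma~\ref{lem:leg} the solution follows the
pattern for ever. Let $w$ be its state at the start of a leg in $S_{12}$, with
$t=1$. Since $|\mu_1|,|\mu_2|<\lambda$, we have $\lambda^{-k}M^kw\to cw^*$ for
some $c$. Here $c>0$, because $M$ has non-negative entries and $w\ge\delta w^*$
for some $\delta>0$. The denominator in (\ref{eq:F}) is therefore asymptotic to
$c\,\ell(w^*)\lambda^k/(\lambda-1)=c\lambda^k$, and $F^k(w)\to w^*$.

Finally, suppose that a solution stays in $Z\setminus Z^*$ on a half-line of
times. The times at which $A$ is indifferent and those at which $B$ is
indifferent are disjoint closed sets which cover this half-line. So one player is
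never indifferent, and keeps a fixed pure strategy. By (\ref{eq:pay}) her
opponent then eventually has a unique best response as well, a contradiction.
\end{proof}

\section{Conclusion}

The two critical parameters have simple meanings. At $\beta=\sigma$ the factor
$\lambda$ by which the runs of a player grow passes through $1$, for both
patterns at once. At $\beta=\tau$ a negative eigenvalue of $M$ passes through
$-\lambda$. The number $\lambda$ also determines the period $3\log\lambda$ and,
by (\ref{eq:vertex}) below, the projections of the orbit to the two simplices.

As a check, let $\beta\to1$. The anti-Shapley cubic becomes $\zeta^3-3\zeta-1$,
and the eigenvalues (\ref{eq:mult}) become approximately $0.532$, $-0.815$ and
$-0.185$, in agreement with the numerical values of \citet{SSH}.

\section{Appendix}

Here we prove Theorem~\ref{thm:main}. The anti-Shapley pattern was excluded for
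$\beta\le0$ in Subsection~\ref{ss:leg}, so for that pattern $\beta\in(0,1)$
throughout.

\subsection{The characteristic polynomial}

The characteristic polynomial of the matrix (\ref{eq:M}) is
\begin{align*}
\chi(\zeta)&=\zeta^3+(2-a-b-ab)\zeta^2+(1-2a-2b+ab)\zeta-1\\
&=\zeta(\zeta+1-a)(\zeta+1-b)-(1+a\zeta)(1+b\zeta).
\end{align*}
For the Shapley pattern this gives
\begin{equation}\label{eq:chiS}
\chi(\zeta)=\zeta^3+\frac{\beta^2+3\beta-1}{1+\beta}\,\zeta^2-2(1-\beta)\zeta-1,
\qquad \chi(1)=\frac{3(\beta^2+\beta-1)}{1+\beta}.
\end{equation}
For the anti-Shapley pattern put $s=1/\beta-\beta>0$. Then $a+b=2-s$ and $ab=-s$,
so
\begin{equation}\label{eq:chiA}
\chi(\zeta)=\zeta^3+2s\zeta^2+(s-3)\zeta-1,
\qquad \chi(1)=-\frac{3(\beta^2+\beta-1)}{\beta}.
\end{equation}
In both cases the coefficients change sign exactly once. By Descartes' rule,
$\chi$ has exactly one positive root $\lambda$. This root is simple, and so
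depends continuously on $\beta$. Moreover $\lambda>1$ if and only if $\chi(1)<0$.
Hence
\begin{equation}\label{eq:range}
\lambda>1\iff
\begin{cases}\beta<\sigma&\mbox{for the Shapley pattern,}\\
\beta>\sigma&\mbox{for the anti-Shapley pattern,}\end{cases}
\end{equation}
and in both cases $\lambda\to1$ as $\beta\to\sigma$.

\subsection{Existence of the periodic orbit when $\lambda>1$}

Suppose that $\lambda>1$, and put $X=\lambda+1-b$ and $Y=1+b\lambda$. The
equation $\chi(\lambda)=0$ reads
\begin{equation}\label{eq:XY}
\lambda(\lambda+1-a)X=(1+a\lambda)Y .
\end{equation}
In both patterns $a<2$ and $b>0$, so $\lambda+1-a>0$ and $Y>0$. Also $X>0$: for
the anti-Shapley pattern because $b<2$, and for the Shapley pattern by
(\ref{eq:XY}), because $a>0$. Substituting in Lemma~\ref{lem:leg}, and using
(\ref{eq:XY}), we find
\[
w_0:=\Bigl(X,\ \frac{Y}{\lambda},\ 1-b+b^2\Bigr)
\ \overset{L_{a,b}}{\longmapsto}\
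\Bigl(Y,\ X,\ \frac{(1-a+a^2)\,Y}{\lambda+1-a}\Bigr)
\ \overset{L_{b,a}}{\longmapsto}\ \lambda w_0 .
\]
All three vectors are positive. Let $w^*=(\lambda-1)w_0/(X+Y)$, so that
$Mw^*=\lambda w^*$ and $\ell(w^*)=\lambda-1$. By Lemma~\ref{lem:leg} the solution
through $w^*$ follows the pattern for ever, and $F(w^*)=w^*$ by (\ref{eq:F}). So
it is a periodic orbit with six legs, which depends continuously on $\beta$.

Along this orbit $t$ grows by the factor $\lambda^3$ in one period, and each run
of a player on one strategy is $\lambda$ times as long as her previous run. Let
$p$ be her mixed strategy at a time $t$ when she switches to $k$, and let
$e_1,e_2,e_3$ be the pure strategies. Integrating $d(tp)/dt$ over one period
shows that $(\lambda^3-1)tp$ is a multiple of
$e_k+\lambda e_{k+\epsilon}+\lambda^2e_{k+2\epsilon}$. Hence
\begin{equation}\label{eq:vertex}
p=\frac{e_k+\lambda e_{k+\epsilon}+\lambda^2e_{k+2\epsilon}}{1+\lambda+\lambda^2}.
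\end{equation}
Between her switches she moves in a straight line, so she traces the triangle
with these three vertices. Thus the orbit lies in $\Sigma$, and it shrinks to $E$
as $\beta\to\sigma$.

\subsection{Non-existence and uniqueness}\label{ss:unique}

Take any periodic orbit which follows the pattern. Let $w$ be its state at the
start of a leg in $S_{12}$, with $t=1$. Suppose that it closes up after $2N$
legs, at the time $t=\rho^N$, where $\rho>1$. Then $M^Nw=\rho^Nw$, so
\[
\bar w=\sum_{k=0}^{N-1}\rho^{-k}M^kw\qquad\mbox{satisfies}\qquad
M\bar w=\rho\,\bar w .
\]
The first component of each $M^kw$ is the duration of a leg, so $\bar w\ne0$.
Hence $\lambda=\rho>1$. With (\ref{eq:range}) this proves both non-existence
statements.

Suppose in addition that $|\mu_1|,|\mu_2|\ne\lambda$. (We shall see that this
fails only for the anti-Shapley orbit at $\beta=\tau$.) Then $\lambda^N$ is a
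simple eigenvalue of $M^N$, so $w=cw^*$ for some $c$. By (\ref{eq:F}) the $2N$
legs end at the time $1+c(\lambda^N-1)$. This equals $\lambda^N$, so $c=1$ and
the orbit is unique.

\subsection{Stability of the two orbits}

Assume $\lambda>1$. Positivity is an open condition, so by Lemma~\ref{lem:leg}
the return map equals $F^3$ near $w^*$. From (\ref{eq:F}),
\[
DF(w^*)h=\frac{Mh-\ell(h)\,w^*}{\lambda}.
\]
This map sends $w^*$ to $w^*/\lambda$, and agrees with $M/\lambda$ modulo the
line through $w^*$. So its eigenvalues are
\begin{equation}\label{eq:mult}
1/\lambda,\qquad \mu_1/\lambda,\qquad \mu_2/\lambda ,
\end{equation}
and those of the return map are their cubes. The first lies in $(0,1)$. Note also
that $\mu_1\mu_2=1/\lambda<1$.

\medskip\noindent\emph{The Shapley orbit.}
If $\mu_1$ and $\mu_2$ are not real, they have modulus $\lambda^{-1/2}<1$. If
they are real, they are negative, and by (\ref{eq:chiS})
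\[
(1+\lambda)(1+\mu_1)(1+\mu_2)=-\chi(-1)=\frac{1-\beta+\beta^2}{1+\beta}>0 .
\]
So they lie on the same side of $-1$. As their product is less than $1$, both lie
in $(-1,0)$. In either case $|\mu_1|,|\mu_2|<1$, and the orbit is attracting.

\medskip\noindent\emph{The anti-Shapley orbit.}
By (\ref{eq:chiA}), $\chi(-1)=1+s>0>\chi(0)$, so we may label the roots so that
$\mu_1<-1<\mu_2<0$. Only the sign of $\lambda+\mu_1$ remains to be found. The
roots of $\chi$ have elementary symmetric functions $c_1=-2s$, $c_2=s-3$ and
$c_3=1$, so
\[
(\lambda+\mu_1)(\lambda+\mu_2)(\mu_1+\mu_2)=c_1c_2-c_3=-(2s^2-6s+1).
\]
Since $\lambda+\mu_2>0$ and $\mu_1+\mu_2<0$, the number $\lambda+\mu_1$ has the
sign of $2s^2-6s+1$. As $\beta$ increases from $\sigma$ to $1$, $s$ decreases
from $1$ to $0$. The quadratic changes sign once, from negative to positive, when
\[
\frac1\beta-\beta=\frac{3-\sqrt7}{2},
\]
that is, at $\beta=\tau$. Hence $\mu_1/\lambda<-1$ for $\beta\in(\sigma,\tau)$,
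and the orbit is of saddle-type. For $\beta\in(\tau,1)$ all the eigenvalues
(\ref{eq:mult}) lie in $(-1,1)$, and the orbit is attracting.

Finally, at $\beta=\tau$ we have $\mu_1=-\lambda$, so $M^2=\lambda^2I$ on a plane
through $0$ and $w^*$. By (\ref{eq:F}), $F^2$ fixes the line
$\ell(w)+\ell(Mw)=\lambda^2-1$ in this plane, which passes through $w^*$. The
points of this line near $w^*$ give a continuum of periodic orbits. This
completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
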